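\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{Fourier decay for bounded geodesics in moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\df}{{\, \stackrel{\mathrm{def}}{=}\, }}
\newcommand{\til}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vre}{\varepsilon}

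\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\begin{abstract}
For every quadratic differential, we show that the directions with
bounded Teichm\"uller geodesics carry measures of almost full
dimension with polynomial Fourier decay. The exponent of decay depends
only on the topology of the surface. The proof rests on entropy
inequalities for the displacement between nearby $\SL(2,\R)$-orbits.
It follows that every rational polygon has a full-dimensional set of
badly approximable directions which are normal to all bases.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact orientable surface $S$ with finitely many punctures, and
let $\QQ$ be the moduli space of quadratic differentials of area one
on $S$. The group $G\df\SL(2,\R)$ acts on $\QQ$ and preserves its
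strata. Put
$$
g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{pmatrix},
$$
and let $F=\{g_t:t\in\R\}$, $F^+=\{g_t:t\ge0\}$. The orbits of $F$ are
the Teichm\"uller geodesics. We call a subset of $\QQ$ {\em bounded}
if its closure is a compact subset of one stratum.

Bounded geodesics form a null set. Kleinbock and Weiss \cite{KW}
proved that this set is nevertheless {\em thick}, that is, has full
Hausdorff dimension in every open set, both in $\QQ$ and in each
$G$-orbit. Here we show that it is also large in the sense of harmonic
analysis. Write $e(x)=e^{2\pi ix}$. The {\em Fourier dimension} of
$Y\subset\R$ is the supremum of the numbers $2\beta\le1$ for which $Y$
carries a probability measure $\mu$ with
$\int e(\xi x)\,d\mu(x)=O(|\xi|^{-\beta})$.

\begin{thm}\label{thm: main}
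For every $q\in\QQ$, the set
$\{\theta: F^+r_\theta q\text{ is bounded}\,\}$ has positive Fourier
dimension, with a lower bound depending only on $S$.
\end{thm}

We will prove more: the decay is compatible with almost full Hausdorff
dimension, and holds in all smooth coordinates. Say that a subset $Y$
of a smooth manifold $X$ is {\em $\beta$-thick} if for every nonempty
open $U\subset X$ and every $\eta>0$ there is a probability measure
$\mu$, with compact support in $U\cap Y$, such that
$$
\mu\big(B(x,r)\big)=O\big(r^{\dim X-\eta}\big)
\quad\text{and}\quad
\int e(\xi f)\,d\mu=O_f\big(|\xi|^{-\beta}\big)
$$
for all balls $B(x,r)$, and for all real $C^2$ functions $f$ which are
defined and have no critical points near the support of $\mu$. By the
first condition, $\beta$-thick sets are thick.

\begin{thm}\label{thm: precise}
There is $\beta>0$, depending only on $S$, such that for every
$q\in\QQ$:
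\begin{itemize}
\item[(i)] $\{s: F^+h_sq\text{ is bounded}\,\}$ is $\beta$-thick in
$\R$;
\item[(ii)] $\{\theta: F^+r_\theta q\text{ is bounded}\,\}$ is
$\beta$-thick in $\R$;
\item[(iii)] $\{g: Fgq\text{ is bounded}\,\}$ is $\beta$-thick in $G$.
\end{itemize}
\end{thm}

Theorem \ref{thm: main} is contained in part (ii). Part (iii)
sharpens the thickness of bounded geodesics in $\QQ$ as follows.

\begin{cor}\label{cor: moduli}
The set of $q$ with the following two properties is thick in $\QQ$:
the orbit $Fq$ is bounded, and for any two non-parallel saddle
connections of $q$, the ratio of their horizontal lengths is normal to
every base.
\end{cor}

Part (ii) can be read in terms of billiards. Let $\mathcal P$ be a
rational polygon. Call a direction $\theta$ {\em badly approximable}
for $\mathcal P$ if there is $c>0$ such that
$|\theta-\theta'|\ge c/l^2$ whenever a billiard path of length $l$
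leaves a vertex in direction $\theta'$ and ends at a vertex.

\begin{cor}\label{cor: billiards}
The badly approximable directions for $\mathcal P$ form a
$\beta$-thick set for some $\beta>0$. Those for which $\theta$,
$\theta/\pi$ and $\tan\theta$ are all normal to every base form a
thick set.
\end{cor}

The theorem of \cite{KW} was strengthened by Chaika, Cheung and Masur
\cite{CCM}, who showed that bounded directions are absolute winning,
and by Marchese, Trevi\~no and Weil \cite{MTW}, who estimated the
dimension of the directions which are bounded by a given constant.
Results of this kind do not imply Fourier decay. For example,
$\{s:\inf_k\dist(2^ks,\Z)>0\}$ is absolute winning, but it contains no
normal number and has Fourier dimension zero.

For the torus, Theorem \ref{thm: main} is Kaufman's theorem \cite{Ka}
on badly approximable numbers; see also \cite{QR,JS}. When the Veech
group of $q$ is non-elementary, positivity of the Fourier dimension
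follows from the work of Bourgain and Dyatlov \cite{BD} on limit sets;
see Lequen and Sahlsten \cite{LS} for explicit exponents. These proofs
use a semigroup of M\"obius maps preserving the set in question. A
general $q$ has trivial Veech group, and our task is to find enough
approximate symmetries instead.

Our measures come from a randomized form of the Cantor set
construction in \cite{KW}, which is based on the nondivergence theorem
of Minsky and Weiss \cite{MW}. Suppose one of them has a large Fourier
coefficient. An $L^2$ argument in the spirit of \cite{Ka} then shows
that, near a certain time, the local $G$-orbit of a point on the
random geodesic almost determines the direction from which the
geodesic came (\S\ref{sec: fourier}). The randomness of the past must
thus be stored transversally to the $G$-orbits. In
\S\ref{sec: entropy} we show that there is no room for it. This step
is a finite-scale relative of the entropy arguments of Ledrappier and
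Young \cite{LY} and of Eskin and Mirzakhani \cite{EM}. Related ideas
appear in the work of B\'enard and He \cite{BH} on submodularity and
multislicing, and of Solan \cite{So} on measures of almost full
dimension along horocycles. The large deviation arguments in
\S\ref{sec: growth} adapt ideas from \cite{At,CE,AAEKMU}.

The best possible statement would be that bounded directions have
Fourier dimension one. We do not prove this, and as far as we know it
is open even for the torus. Our exponent $\beta$ comes from a
compactness argument and is not effective.

\section{Terminology}\label{sec: terminology}

A subset of a stratum is bounded if and only if the lengths of its
saddle connections are bounded away from zero (on an unpunctured torus
we mark a point). Let $\Sigma$ be the set of singularities and
punctures of $q$. The group $\pi_1(S\sm\Sigma)$ is free, hence
residually finite. So it has a normal subgroup of finite index which
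lies in all subgroups of index two and contains the square of no
simple peripheral loop. The corresponding branched cover of $q$ is a
translation surface whose zeros are exactly the points above $\Sigma$.
After normalizing the area, its saddle connection vectors are those of
$q$ times a constant, so the sets in Theorem \ref{thm: precise} are
unchanged. For given $S$, the covers can be taken in finitely many
strata.

We therefore fix a stratum $\HH$ of translation surfaces of area one.
As usual, we pass to a finite cover which is a manifold, by labelling
the zeros and adding a level three structure. Let $\ell(x)$ be the
length of the shortest saddle connection of $x\in\HH$. The sets
$K_\vre=\{\ell\ge\vre\}$ are compact.

Let $\MM\subset\HH$ be an affine invariant submanifold, with affine
probability measure $m_\MM$; see \cite{EMM}. It is the image of a
manifold under a proper, almost everywhere injective immersion, and we
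work on that manifold. In period coordinates a point of $\MM$ is a
pair $x=(a,b)\in\R^2\otimes H$, where $H$ is a flat subbundle of real
relative cohomology. Let $p$ be the projection to absolute cohomology,
let $\Pi(x)$ be the plane spanned by $a$ and $b$, and let $H^\perp(x)$
consist of the $v\in H$ with $pv$ symplectically orthogonal to
$p\Pi(x)$. Then $H=\Pi\oplus H^\perp$, the bundle $R=H\cap\ker p$ is
trivial, and $W=H^\perp/R$ is symplectic. Put
$$
E=\R^2\otimes H^\perp,\qquad E^1=\R^2\otimes W,\qquad
E^2=\R^2\otimes R,
$$
and write $\bar\zeta$ for the image of $\zeta\in E$ in $E^1=E/E^2$. We
call $E^1$ and $E^2$ the {\em blocks}; a block which is zero is to be
ignored throughout.

The group $G$ acts on these bundles, linearly on $\R^2$ and by
parallel transport on cohomology. We use the continuous norms induced
by the norm of \cite{AGY}, which transport by $g$ distorts by a factor
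of at most $\|g\|$. Thus on $E$ and on the blocks
\begin{equation}\label{eq: crude}
\|g_r\zeta\|\le e^{|r|}\|\zeta\|.
\end{equation}
Over compact sets we freely replace these norms by Euclidean ones,
compatible with the symplectic form in the case of $W$.

Let $P$ be the group generated by the $g_t$ and $h_s$. We will use the
following known results.

\begin{itemize}
\item[(A1)] \cite{EM}, \cite[Prop.~2.16]{EMM}. There are countably
many affine invariant submanifolds $\NN$, and every $P$-invariant
probability measure on $\HH$ is a convex combination of the $m_\NN$.

\item[(A2)] \cite[Prop.~2.13]{EMM}. For each such $\NN$, and for
$\NN=\varnothing$, there is a rotation invariant function
$f_\NN:\HH\sm\NN\to[1,\infty)$ whose sublevel sets are relatively
compact in $\HH\sm\NN$, such that $f_\NN(gx)/f_\NN(x)$ is uniformly
bounded for $g$ near the identity. There is $b$ such that for every
$c>0$, all large $r$ and all $x$,
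$$\frac1{2\pi}\int_0^{2\pi}f_\NN(g_rr_\theta x)\,d\theta\le
cf_\NN(x)+b.$$

\item[(A3)] \cite[Thm.~1.2]{EFW}. The algebraic hull of the action on
$pH$ is $\SL(p\Pi)\times\Sp(W)$. Consequently $E^1$, its dual, and the
primitive parts $\Lambda_0^jW$ of $\Lambda^jW$, $j\le\frac12\dim W$,
are {\em irreducible}: they have no proper nonzero $m_\MM$-measurable
$G$-invariant subbundles.

\item[(A4)] \cite[\S5]{BF1}, see also \cite{BF2}. An integrable
Zariski dense cocycle into a noncompact simple Lie group, over an
ergodic probability preserving action of $G/\{\pm1\}$, has simple
Lyapunov spectrum along $F$. In view of (A3) this applies to $W$
(divide by $-1$, which acts freely). So the Lyapunov exponents
$\lambda_1>\lambda_2>\cdots$ of $g_t$ on $W$ are distinct.

\item[(A5)] \cite[Thm.~1.3]{BEW}. If $V$ is one of the irreducible
bundles above, then every $P$-invariant probability measure on the
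projectivization of $V$ which projects to $m_\MM$ is carried by the
top Lyapunov subspaces.
\end{itemize}

The exponents of $E^1$ are $\pm\frac12+\lambda_j$, and those of $E^2$
are $\pm\frac12$. Both lists are symmetric about zero. Denote their
largest elements by $\chi_1$ and $\chi_2=\frac12$. If $W\ne0$ then
$\chi_1$ is simple and $\chi_1>\frac12$. If $W=0$ we put
$\chi_1=\frac12$.

If $x'=(a',b')\in\MM$ is close to $x=(a,b)$, then $x'=g(x+\zeta)$ for
a unique $g\in\GL(2,\R)$ close to the identity and a unique
$\zeta\in E(x)$. We call $\zeta$ the {\em displacement} of $x'$ from
$x$. It is the standard affine coordinate, centred at $\Pi(x)$, of the
point $\Pi(x')$ in the Grassmannian of planes in $H$. In the same way
$\bar\zeta$ is an affine coordinate for $p\Pi(x')$. Over a compact set
these coordinates are uniformly bi-Lipschitz. Since $G$ acts linearly
on periods,
\begin{equation}\label{eq: transport}
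g_rh_{s'}x'=(g_r\gamma g_{-r})\,(g_rh_sx+g_rh_s\zeta),
\qquad \gamma\df h_{s'}gh_{-s},
\end{equation}
as long as $g_rh_s\zeta$ remains small along the way. Conjugation by
$g_r$ multiplies the entry $\gamma_{12}$ by $e^r$ and $\gamma_{21}$ by
$e^{-r}$. For bounded $s,s'$ we have, up to errors $O(\|\zeta\|)$,
\begin{equation}\label{eq: entries}
|\gamma_{12}|\asymp\dist\big(\R(a+sb),\R(a'+s'b')\big),\qquad
|\gamma_{21}|\asymp\dist(\R b,\R b').
\end{equation}

\section{From nondivergent horocycles to measures}\label{sec: measures}

By \cite[Thm.~6.3]{MW} there are $C,\alpha,\rho_0>0$ with the
following property. If every saddle connection of $x$ has length at
least $\rho_0$ on $h_sx$ for some $s$ in an interval $I$, then
$|\{s\in I:h_sx\notin K_\vre\}|\le C\vre^\alpha|I|$ for all $\vre>0$.
As observed in \cite{KW}, the hypothesis holds for the arc
$\{g_Lh_ux:0\le u\le1\}$ once $L$ is large in terms of $\ell(x)$,
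since every saddle connection is long at one of its two ends. So we
can fix $\vre>0$ such that, for all $x$ and all such $L$,
\begin{equation}\label{eq: half}
|\{u\in[0,1]:g_Lh_ux\in K_{2\vre}\}|\ge1/2.
\end{equation}
Put $K=K_\vre$, and fix a smooth function $\omega:\HH\to[0,1]$ which
equals $1$ on $K_{2\vre}$ and vanishes outside $K$.

For $x\in K$ and large $L$ we define a random sequence, the {\em chain
from $x$}. Let $s_0=0$. Given $s_j$, choose $s_{j+1}$ in
$[s_j,s_j+e^{-jL}]$ with density proportional to
$s\mapsto\omega(g_{(j+1)L}h_sx)$. Then
$$
y_j\df g_{jL}h_{s_j}x\in K,\qquad y_{j+1}=g_Lh_{u_j}y_j,\qquad
u_j\df e^{jL}(s_{j+1}-s_j).
$$
By \eqref{eq: half} each $u_j$ has conditional density at most $2$ on
$[0,1]$. Therefore
\begin{equation}\label{eq: density}
\text{the law of $s_j$ has density at most $2^j$}\qquad(j\ge1).
\end{equation}
Let $s_\infty=\lim s_j\in[0,2]$, and let $\mu_x$ be its law. Given the
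first $j$ steps, $e^{jL}(s_\infty-s_j)$ has law $\mu_{y_j}$.

For $s$ in the support of $\mu_x$, all the points $g_{jL}h_sx$ lie in
$\bigcup_{0\le u\le2}h_uK$, so $F^+h_sx$ is bounded. By
\eqref{eq: density}, an interval of length $e^{-jL}$ has measure at
most $3\cdot2^je^{-jL}$, and hence
\begin{equation}\label{eq: frostman}
\mu_x(I)=O_L\big(|I|^{1-(\log2)/L}\big)
\end{equation}
for all intervals $I$. The main point is that the following exponent
does not depend on $x$ or $L$.

\begin{prop}\label{prop: decay}
There are $\beta\in(0,1)$ and $L_1$, depending only on $\HH$, with the
following property. Let $L\ge L_1$, $x\in K$ and $\Theta\ge1$. Let
$f,w$ be real functions on $[0,2]$ with $\|f\|_{C^2}\le\Theta$,
$\|w\|_{C^1}\le\Theta$, and $|f'|\ge1/\Theta$ wherever $w\neq0$. Then
$$
\Big|\int w\,e(\xi f)\,d\mu_x\Big|\le C(x,L,\Theta)\,\xi^{-\beta}
\qquad(\xi\ge1).
$$
\end{prop}

{\bf Proof of Theorem \ref{thm: precise}, assuming Proposition
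\ref{prop: decay}.} Let $\mathcal B$ be the set in (i), and let $I$ be
an open interval. Nondivergence, applied to the image under $g_r$ of an
arc of the horocycle through $q$, gives $s^\circ$ and a large $r$ with
$x=g_rh_{s^\circ}q\in K$ and $[s^\circ,s^\circ+2e^{-r}]\subset I$. The
image of $\mu_x$ under $s\mapsto s^\circ+e^{-r}s$ is supported in
$I\cap\mathcal B$. For large $L$ it has the required properties, by
\eqref{eq: frostman} and the proposition.

If $g=(g_{ij})\in G$ and $g_{11}\ne0$, then $g$ is a lower triangular
matrix times $h_{g_{12}/g_{11}}$. Conjugates of a lower triangular
matrix by $F^+$ are bounded, so $F^+gq$ is bounded if and only if
$g_{12}/g_{11}\in\mathcal B$. For $g=r_\theta$ this reads
$-\tan\theta\in\mathcal B$, and (ii) follows.

Since $r_{\pi/2}$ conjugates $g_t$ to $g_{-t}$, the backward orbit of
$gq$ is bounded if and only if $g_{22}/g_{21}\in\mathcal B$, provided
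$g_{21}\neq0$. On an open dense subset of $G$ we may use the local
coordinates $(g_{12}/g_{11},\,g_{22}/g_{21},\,g_{11})$, in which the
set in (iii) is $\mathcal B\times\mathcal B\times\R$. In a small box,
take the product of two measures as above and a smooth measure. The
bound on balls is clear. Given $f$, use a partition of unity such that
on the support of each of its functions some partial derivative of $f$
does not vanish. Then apply Proposition \ref{prop: decay}, or
integration by parts, in that variable. \qed

\section{Growth transverse to the orbits}\label{sec: growth}

In this section and the next two we prove Proposition
\ref{prop: decay} by contradiction. If it fails, then for every large
integer $i$ there are $L_i\ge i$, $q_i\in K$ and $\Theta_i$ such that
\begin{equation}\label{eq: large}
\Big|\int w\,e(\xi f)\,d\mu_{q_i}\Big|\ge\xi^{-1/i}
\end{equation}
for arbitrarily large $\xi$ and suitable $f,w$. Let $\MM$ be an affine
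invariant submanifold of least dimension containing $q_i$ for
infinitely many $i$, and discard the other indices. Each affine
invariant $\NN\subsetneq\MM$ then contains $q_i$ for only finitely
many $i$.

Now choose $\xi_i=e^{t_i}$, $f_i$ and $w_i$ satisfying
\eqref{eq: large}. We omit the index $i$; all asymptotic notation
refers to $i\to\infty$. By a diagonal choice we can make $t$ grow so
fast that $e^L$, $\Theta$, each $f_\NN(q)$, and the finitely many
constants below which depend on $L$, are $e^{o(t)}$.

Let $\PP$ be the law of the chain from $q$. We measure time in units
of $t$. For $\tau\ge0$ let $j(\tau)=\lfloor\tau t/L\rfloor$, let
$x_\tau=y_{j(\tau)}$, and let $\FF_\tau$ be the $\sigma$-algebra of
the first $j(\tau)$ steps. For real $n>0$ we have
$$
x_{\tau+n}=g_\Delta h_{s_{\tau,n}}x_\tau,\qquad |\Delta-nt|\le L,
\qquad s_{\tau,n}=e^{j(\tau)L}\big(s_{j(\tau+n)}-s_{j(\tau)}\big).
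$$
Write $A_{\tau,n}$ for the action of $g_\Delta h_{s_{\tau,n}}$ on the
fibres over $x_\tau$. Since $L\to\infty$, \eqref{eq: density} shows
that
\begin{equation}\label{eq: almost uniform}
\text{given $\FF_\tau$, the density of $s_{\tau,n}\in[0,2]$ is at most
$e^{o(t)}$.}
\end{equation}
The parameters $\tau,n$, and later $T$, are held fixed as
$i\to\infty$.

An event is {\em rare} if, for some $c>0$, its probability is at most
$e^{-ct}$ for all large $i$. An estimate involving $o(t)$ holds {\em
typically} if for every $\eta>0$ it holds outside a rare event with an
error of at most $\eta t$ in place of $o(t)$.

\begin{lem}\label{lem: growth}
Let $V$ be one of the irreducible bundles in {\rm(A3)}, with top
exponent $\lambda$. Let $v\in V(x_\tau)$ be a random unit vector
which, given $\FF_\tau$, is independent of the rest of the chain. Then
typically $\|A_{\tau,n}v\|=e^{\lambda nt+o(t)}$.
\end{lem}

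{\bf Proof.} Otherwise there are a sign and $\eta>0$ such that the
event $\pm(\log\|A_{\tau,n}v\|-\lambda nt)>\eta t$ has probability
$e^{-o(t)}$ along a subsequence. Condition on this event; rare events
still have probability tending to zero. Let $\nu_i$ be the law of the
point $g_rh_{s_{\tau,n}}(x_\tau,\R v)$ of the projectivization of $V$,
where $r$ is uniform in $[0,nt]$.

\begin{claim}
The $\nu_i$ are tight, and their limits give no mass to the fibres
over any affine invariant $\NN\subsetneq\MM$.
\end{claim}

Let $\NN$ be such a submanifold or the empty set. For $u\in[0,1]$ and
$r\ge0$, the matrix $g_rh_u$ is a uniformly bounded matrix times
$g_rr_{-\arctan u}$. So (A2) gives $b$ such that for each $c\in(0,1)$
there is $r$, with $e^r$ an integer, for which the average of
$f_\NN(g_rh_ux)$ over $u\in e^{-r}\Z\cap[0,1)$ is at most
$cf_\NN(x)+b$. Let $s$ be uniform in $[0,2)$, let $s^{(j)}$ be its
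truncation to $j$ digits in base $e^r$, and put
$\mathsf f_j=f_\NN(g_{jr}h_{s^{(j)}}q)$. The product
$\prod_{j<k}\mathsf f_{j+1}/(c\,\mathsf f_j+b)$ has mean at most $1$.
If $\mathsf f_j>b/c$ for at least $\eta'k$ of the indices $j<k$, this
product is at least $\mathsf f_0^{-1}(2c)^{-\eta'k}(1+b)^{-k}$. Given
$\eta'>0$, a small choice of $c$ therefore makes the probability of
this event $O(f_\NN(q)2^{-k})$.

Take $k=\lceil(\tau+n)t/r\rceil$ and use \eqref{eq: density}. Outside
a rare event, the geodesic from $h_{s_{j(\tau+n)}}q$ spends all but a
proportion $2\eta'$ of the time $[0,(\tau+n)t]$ in a fixed compact
subset of $\MM\sm\NN$. This gives the claim.

\begin{claim}
Every limit $\nu$ of the $\nu_i$ is $P$-invariant.
\end{claim}

Invariance under $F$ is clear. Let $\phi$ be a compactly supported
continuous function on the projectivization, smoothed by convolution
on $G$, and let $\psi$ be its derivative along the flow $h_s$. For a
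point $z$ put $\Psi(s)=\int_0^{nt}\psi(g_rh_sz)\,dr$. The function
$s\mapsto\psi(g_rh_sz)$ is $O(e^r)$-Lipschitz, and is the derivative
of $e^{-r}\phi(g_rh_sz)$. So its averages over a dyadic interval of
length $2^{-j}$ and over one of its halves differ by
$O(\min(e^r2^{-j},e^{-r}2^j))$. Integrating in $r$, we see that the
dyadic martingale of $\Psi$ on $[0,2)$ has bounded increments. It
starts at $O(1)$, and is within $O(1)$ of $\Psi$ after $O(t)$ steps.
By Azuma's inequality, the set where $|\Psi|>\eta't$ has exponentially
small measure, uniformly in $z$. By \eqref{eq: almost uniform},
$\int\psi\,d\nu=0$, and the claim follows.

\medskip

By the two claims and (A1), $\nu$ projects to $m_\MM$. By (A5), the
bounded continuous function $\log(\|g_1v\|/\|v\|)$ has $\nu$-integral
$\lambda$. But its $\nu_i$-integral is the conditional mean of
$(nt)^{-1}\log\|A_{\tau,n}v\|$, up to $o(1)$. This contradicts the
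choice of the event. \qed

\medskip

Divide the exponents of each block $E^\nu$ by $\chi_\nu$, and list the
distinct quotients from both blocks, together with $\pm1$, as
$$
1=\theta_1>\theta_2>\dots>\theta_m=-1,\qquad\theta_{m+1-k}=-\theta_k.
$$
For a linear map $A$ on a fibre of $E^\nu$ and $1\le k<m$, let
$V_k(A)$ be the span of its most expanded singular directions, their
number being the number of exponents of $E^\nu$ which are at least
$\chi_\nu\theta_k$. Put $N_1=\dim E^1$ and $N_2=2$. Then $V_k$ and
$V_{m-k}$ have complementary dimensions, while $V_1$ and
$V_{m-1}^\perp$ have dimension $\dim E^\nu/N_\nu$. Say that a family
of subspaces is {\em transverse} if their orthonormal bases together
form a basis with determinant at least $e^{-o(t)}$ in absolute value.

\begin{lem}\label{lem: flags}
The following hold typically.
\begin{itemize}
\item[(i)] The singular values of $A_{\tau,n}$ on $E^\nu$ are
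$e^{\lambda nt+o(t)}$, where $\lambda$ runs over the exponents of
$E^\nu$.
\item[(ii)] For all $n'\le n$ and $\zeta\in E(x_\tau)$,
$$\|A_{\tau,n'}\zeta\|\le e^{o(t)}
\big(e^{n't/2}\|\zeta\|+e^{\chi_1n't}\|\bar\zeta\|\big).$$
\item[(iii)] Continue the chain from time $\tau$ in $N_\nu$
conditionally independent ways, and let $A_j$ be the resulting maps
$A_{\tau,n}$ on $E^\nu$. Then each of the families
$$
\{V_k(A_1),V_{m-k}(A_2)\},\qquad\{V_1(A_j)\}_j,\qquad
\{V_{m-1}(A_j)^\perp\}_j
$$
is transverse. The same holds for the maps $Q_jA_jQ$, if the $Q_j$,
$Q$ and their inverses are bounded.
\end{itemize}
\end{lem}

{\bf Proof.} The norm of a symplectic map on $\Lambda_0^jW$ is the
product of its $j$ largest singular values. So Lemma
\ref{lem: growth}, applied to a basis, gives the singular values on
$W$. Those on $\R^2$ and $R$ are evident, and (i) follows.

Applying (i) to finitely many $n'$ and using \eqref{eq: crude} in
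between, we get the bound $e^{\chi_1n't+o(t)}$ on $E^1$ for all
$n'\le n$ at once. On $E$, the map $A_{\tau,n'}$ is a product of
$O(t)$ block triangular matrices of norm $e^{O(L)}$. Its off-diagonal
block is thus a sum of $O(t)$ terms, each of norm at most
$e^{(n'-n'')t/2+\chi_1n''t+o(t)}$ for some $n''\le n'$. This gives
(ii).

For (iii), note the following consequence of the gaps between singular
values. A subspace of the same dimension as $V_k(A)^\perp$, on which
$A$ has norm at most $e^{\chi_\nu\theta_{k+1}nt+o(t)}$, is
exponentially close to $V_k(A)^\perp$. In particular
$V_k(Q_jA_jQ)^\perp$ is exponentially close to
$Q^{-1}V_k(A_j)^\perp$. So it suffices to treat the $A_j$.

For $j\le\frac12\dim W$, the $j$ least expanded directions of $A_2$ in
$W$ span an isotropic subspace. By Lemma \ref{lem: growth}, $A_1$
expands its volume element at the top rate. Hence it is transverse to
the span of the $\dim W-j$ least expanded directions of $A_1$.
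Exchanging $A_1$ and $A_2$, we conclude that their complete flags of
least expanded subspaces of $W$ are transverse. The same is true in
$\R^2$, by \eqref{eq: almost uniform}. Intersecting the flags and
taking tensor products, we obtain a transverse family of lines in
$E^\nu$, labelled by the exponents $\lambda$, which $A_1$ and $A_2$
expand by at most $e^{\lambda nt+o(t)}$ and $e^{-\lambda nt+o(t)}$
respectively. Thus $V_k(A_1)^\perp$ and $V_{m-k}(A_2)^\perp$ are
exponentially close to the spans of complementary sets of these lines.
This settles the first family. For $E^2$ it settles all three, because
$V_k$ does not depend on $k$.

On $E^1$ the spaces $V_1(A_j)$ are lines. A unit vector $v$ orthogonal
to the first $j-1$ of them is expanded by $A_j$ at the top rate, by
Lemma \ref{lem: growth}. So its projection to $V_1(A_j)$ has length at
least $e^{-o(t)}$. This settles the second family, and the same
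argument in the dual bundle settles the third. \qed

\section{From large Fourier coefficients to vanishing entropy}
\label{sec: fourier}

Let $M_j$ be the conditional expectation of
$w(s_\infty)e(\xi f(s_\infty))$ given the first $j$ steps. This
martingale is bounded by $\Theta$, and $|M_0|\ge e^{-o(t)}$ by
\eqref{eq: large}. Let $\Ev$ be the event that $|M_j|\ge|M_0|/2$ for
all $j$. Stopping when this inequality first fails, we see that
$\PP(\Ev)\ge|M_0|/2\Theta=e^{-o(t)}$. Put
$$\sigma\df\PP(\,\cdot\mid\Ev).$$
Rare events have $\sigma$-probability tending to zero. This remains
true for $N$ conditionally independent continuations from time $\tau$.
Indeed, their joint law under $\sigma$ has density at most
$\PP(\Ev)^{-1}\PP(\Ev\mid\FF_\tau)^{1-N}$ with respect to their joint
law under $\PP$, and
\begin{equation}\label{eq: conditional}
\EE_\sigma\big[\PP(\Ev\mid\FF_\tau)^{-1}\big]\le\PP(\Ev)^{-1}
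=e^{o(t)}.
\end{equation}

Fix a nonprincipal ultrafilter on the set of indices. For random
variables $Y,Y'$ with $e^{O(t)}$ values, let $\Ent(Y'\mid Y)$ be the
limit along it of the conditional Shannon entropy under $\sigma$,
divided by $t$. Write $Y'\prec Y$ if $\Ent(Y'\mid Y)=0$, and
$Y'\sim Y$ if also $Y\prec Y'$. We always verify $Y'\prec Y$ in the
same way: for each $\eta>0$, outside an event of $\sigma$-probability
$o(1)$, each value of $Y$ is compatible with at most $e^{\eta t}$
values of $Y'$.

Fix a small $r_0>0$. Partition $K\cap\MM$ into finitely many Borel
{\em pieces} of diameter at most $r_0$, and give each piece a period
chart containing its $\sqrt{r_0}$-neighbourhood. For a point $z$ of a
Euclidean space or a Grassmannian, let $[z]_\rho$ be its cell in a
grid of mesh $e^{-\rho t-2L}$. Write $x_\tau=(a,b)$ in the chart of
its piece, and define
\begin{align*}
\bar X_\tau(T)&=[\,p\Pi(x_\tau)]_{\chi_1T},&
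X_\tau(T)&=\big(\bar X_\tau(T),[\Pi(x_\tau)]_{T/2}\big),\\
B_\tau(n)&=[\R b]_n,&
Z_\tau(n)&=[\R(a+s_{\tau,n}b)]_n.
\end{align*}
Each of these variables also records the piece. Informally,
$X_\tau(T)$ locates the local $G$-orbit of $x_\tau$ well enough to
follow most of its geodesics for time $T$. Within this orbit,
$B_\tau(n)$ and $Z_\tau(n)$ describe the past and the future for time
$n$. Put
$$
\II(\tau,T)\df\Ent\big(X_\tau(T)\big),\qquad
\JJ(\tau,T,n)\df\Ent\big(B_\tau(n)\mid X_\tau(T)\big).
$$
Counting cells shows that $\II$ and $\JJ$ are uniformly Lipschitz in
$T$, that $\II(\tau,0)=0$, and that $\JJ=O(n)$. Since $\R b$ lies in
the plane $\Pi(x_\tau)$, we have $\JJ\le n$ when $T\ge2n$.

\begin{prop}\label{prop: vanishing}
If $0<r<1/3$, $T>r$ and $0<n\le r/3$, then $\JJ(1-r,T,n)=0$.
\end{prop}

{\bf Proof.} Let $\tau=1-r$. In the formula for $M_{j(\tau)}$, replace
$w$ by its value and $f$ by its linear approximation at $s_{j(\tau)}$.
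Since $\tau>2/3$, the error is exponentially small. So on $\Ev$ the
point $x=x_\tau$ satisfies
\begin{equation}\label{eq: resonant}
\Big|\int e(\xi_xs)\,d\mu_x(s)\Big|\ge e^{-o(t)}
\quad\text{for some $\xi_x$ with }|\xi_x|=e^{rt+o(t)},
\end{equation}
with uniform error terms.

Fix $\eta>0$ with $r+10\eta<T$, and let $k=j(r+\eta)$. Call $x\in K$
{\em good} if it satisfies \eqref{eq: resonant} and if, with
probability at least $1-e^{-ct}$, the chain from $x$ obeys the bound of
Lemma \ref{lem: flags}(ii) for $k$ steps, with $e^{\eta t}$ in place
of $e^{o(t)}$. By Markov's inequality there is $c>0$ for which
$x_\tau$ is good with $\sigma$-probability $1-o(1)$.

Divide each cell of $X_\tau(T)$ into $e^{O(\eta t)}$ parts of diameter
at most $e^{-\eta t}$. We will show that on the good points of one
part, $[\R b]_n$ takes $e^{o(t)}$ values. Then
$\JJ(\tau,T,n)=O(\eta)$, which suffices.

Fix a good point $x=(a,b)$ in the part, and let $x'=g(x+\zeta)$ be any
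other. Then $g$ is within $O(e^{-\eta t})$ of the identity. The
M\"obius map
$$\psi_g(s)=\frac{g_{11}s-g_{12}}{g_{22}-g_{21}s}$$
is $O(e^{-\eta t})$-close to the identity in $C^1[0,2]$, and
$h_{\psi_g(s)}gh_{-s}$ is lower triangular. We couple the chains
$(s_j)$ from $x$ and $(s'_j)$ from $x'$ step by step. Let $j<k$, and
suppose that $j=0$ or $s'_j=\psi_g(s_j)$, and that the growth bound
holds up to step $j$. As $x$ and $x'$ lie in one cell of $X_\tau(T)$,
the image of $\zeta$ has norm at most $e^{-2\eta t}$ up to and
throughout the next step. By \eqref{eq: transport},
$$
\big|\omega(g_{(j+1)L}h_{\psi_g(s)}x')-\omega(g_{(j+1)L}h_sx)\big|
\le e^{-\eta t+o(t)}\qquad(s_j\le s\le s_j+e^{-jL}).
$$
The $\psi_g$-image of this interval agrees with
$[s_j',s_j'+e^{-jL}]$ up to a proportion $O(e^{-\eta t})$, and the
normalizing factors are controlled by \eqref{eq: half}. So the
conditional laws of $s'_{j+1}$ and $\psi_g(s_{j+1})$ are
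$e^{-\eta t+o(t)}$-close in total variation. Hence we can arrange that
$s'_k=\psi_g(s_k)$ outside an exponentially small event.

Also $|\xi_{x'}(s'_\infty-s'_k)|\le e^{-\eta t+o(t)}$. Let
$\rho\le e^{o(t)}$ be the density of $s_k$, which does not depend on
$x'$. Then \eqref{eq: resonant} for $x'$ gives
\begin{equation}\label{eq: correlation}
\Big|\int_0^2e\big(\xi_{x'}\psi_g(s)\big)\rho(s)\,ds\Big|
\ge e^{-o(t)}.
\end{equation}

The derivative of this phase is $\Lambda(1-\kappa s)^{-2}$, where
$|\Lambda|=e^{rt+o(t)}$ and $\kappa=g_{21}/g_{22}$. Consider two such
phases with $|\kappa-\kappa'|\ge e^{-nt}$. The derivative of their
difference is
$$
(1-\kappa s)^{-2}\Big[\Lambda-\Lambda'
\Big(\frac{1-\kappa s}{1-\kappa's}\Big)^2\Big].
$$
The bracket is monotone, with derivative at least $e^{(r-n)t-o(t)}$ in
absolute value. It therefore exceeds $e^{(r-n)t/2}$ in absolute value
outside an interval of length $e^{-(r-n)t/2+o(t)}$. The whole
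expression is a rational function of bounded degree, so has boundedly
many intervals of monotonicity. By van der Corput's lemma, the inner
product of the two exponentials in $L^2[0,2]$ is at most
$e^{-(r-n)t/2+o(t)}$.

Suppose the part contains $N$ good points whose parameters $\kappa$
are $e^{-nt}$-separated. Sum \eqref{eq: correlation} over them and
apply the Cauchy--Schwarz inequality:
$$
Ne^{-o(t)}\le\|\rho\|_2\big(2N+N^2e^{-(r-n)t/2+o(t)}\big)^{1/2}.
$$
Thus $N\le e^{o(t)}$. Finally, the line $\R b'$ is within
$O(e^{-Tt/2})$ of $\R(\kappa a+b)$, so $[\R b']_n$ takes $e^{o(t)}$
values. \qed

\section{Entropy inequalities}\label{sec: entropy}

The next proposition uses nothing about $\Ev$ except the bound
$\PP(\Ev)\ge e^{-o(t)}$. Part (ii) says that, on average over $T$, the
entropy $\II$ does not decrease with time. It increases if the past is
not random given the local orbit. It also increases if, earlier, there
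was more entropy at the corresponding finer scales.

\begin{prop}\label{prop: entropy}
There are $c,C>0$ such that for all $\tau\ge0$ and $n,n'>0$:
\begin{itemize}
\item[(i)] If $T\ge C(n+n')$, then
$$\JJ(\tau+n,T,n+n')\ge\JJ(\tau+n,T,n)+\JJ(\tau,T+n,n').$$
\item[(ii)] If $Cn\le T_1<T_2$ and $z\in n\Z\cap[0,\tau]$, then
\begin{multline*}
\int_{T_1}^{T_2}\big(\II(\tau+n,T)-\II(\tau,T)\big)\,dT
\ \ge\int_{T_1}^{T_2}\big(n-\JJ(\tau+n,T,n)\big)\,dT\\
+cn\Big[\II(\tau-z,T+z)-\II(\tau,T)\Big]_{T=T_1}^{T=T_2}-Cn^2.
\end{multline*}
\end{itemize}
\end{prop}

{\bf Proof.} Fix $C_0\ge10$, with $C_0(\chi_1-\frac12)\ge10$ if
$W\ne0$. Put $T_0=C_0n$ and $Z=Z_\tau(n)$.

We will repeatedly use the following observation. Suppose two paths of
the chain have the same $X_\tau(T_0)$ and $Z$, and displacement
$\zeta$ at time $\tau$. By \eqref{eq: crude}, the image of $\zeta$ has
norm at most $e^{-3nt}$ until time $\tau+n$. By \eqref{eq: entries},
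the matrix $g_r\gamma g_{-r}$ in \eqref{eq: transport} stays within
$O(r_0)$ of the identity. So the paths are $O(r_0)$-close at time
$\tau+n$, and their displacement is then $A_{\tau,n}\zeta$.

\begin{claim}\label{claim: independent}
Let $Y,Y'$ be $\FF_\tau$-measurable, with $X_\tau(T_0)\prec Y$. Let
$Z_1,\dots,Z_N$ be copies of $Z$ which, under $\sigma$, are
conditionally independent given $\FF_\tau$. Then
$$
\Ent(Z\mid Y)=n,\qquad\Ent(Y'\mid Y,Z_1,\dots,Z_N)=\Ent(Y'\mid Y).
$$
\end{claim}

The line recorded by $Z$ lies in $\Pi(x_\tau)$, so
$\Ent(Z\mid Y)\le n$. By \eqref{eq: almost uniform}, each value of $Z$
has conditional $\sigma$-probability at most
$e^{-nt+o(t)}/\PP(\Ev\mid\FF_\tau)$. By \eqref{eq: conditional} and
Jensen's inequality, the entropy of $Z$ given $\FF_\tau$ is at least
$nt-o(t)$. Hence $\Ent(Z_1,\dots,Z_N\mid\cdot\,)=Nn$, whether we
condition on $Y$ or on $(Y,Y')$. The claim follows by symmetry of
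mutual information.

\medskip

Next we linearize. Choose a point $x^*$ in each cell of $X_\tau(T_0)$,
and let $\zeta\in E(x^*)$ be the displacement of $x_\tau$ from the
point chosen in its cell. Let $\zeta^1=\bar\zeta$, and let $\zeta^2$
be the orthogonal projection of $\zeta$ to $E^2$. For $v\in E^\nu$
write $\langle v\rangle_T=[v]_{\chi_\nu T}$. Given $X_\tau(T_0)$, we
have
$$
\bar X_\tau(T)\sim\langle\zeta^1\rangle_T,\qquad
X_\tau(T)\sim\big(\langle\zeta^1\rangle_T,\langle\zeta^2\rangle_T\big).
$$

\begin{claim}\label{claim: linear}
There are linear maps $A^\nu$ on $E^\nu(x^*)$, determined by
$X_\tau(T_0)$ and $Z$ and satisfying parts {\rm(i)} and {\rm(iii)} of
Lemma \ref{lem: flags}, such that for $T\ge T_0$, given $X_\tau(T_0)$
and $Z$,
$$
\bar X_{\tau+n}(T)\sim\langle A^1\zeta^1\rangle_T,\qquad
X_{\tau+n}(T)\sim
\big(\langle A^1\zeta^1\rangle_T,\langle A^2\zeta^2\rangle_T\big).
$$
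\end{claim}

Write $x^*=(a^*,b^*)$. As a function of $X_\tau(T_0)$ and $Z$, choose
$s^*$ such that $\R(a^*+s^*b^*)$ is within $O(e^{-nt-2L})$ of the cell
$Z$. Let $A^*$ be the action of $g_\Delta h_{s^*}$ on $E(x^*)$, and
let $A^\nu$ be the induced maps on the blocks. The observation above
applies to the geodesic from $h_{s^*}x^*$. It shows that $x_{\tau+n}$
is close to $g_\Delta h_{s^*}x^*$, with displacement $A^*\zeta$.

The components of $A^*\zeta$ are $A^1\zeta^1$ and
$A^2\zeta^2+A'\zeta^1$, where $\|A'(A^1)^{-1}\|\le e^{2nt+o(t)}$ by
\eqref{eq: crude}. By the choice of $C_0$,
$\langle A^1\zeta^1\rangle_T$ determines $A'\zeta^1$ to within
$e^{-Tt/2}$. This gives the equivalences.

The maps $A^*$ and $A_{\tau,n}$ express the same map of Grassmannians,
induced by parallel transport, in different affine coordinates.
Differentiating at $\Pi(x_\tau)$ gives $A^*=Q'A_{\tau,n}Q$, where $Q$,
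$Q'$ and their inverses are bounded and preserve $E^2$, and $Q$
depends only on $x^*$ and $x_\tau$. So Lemma \ref{lem: flags} applies,
and the claim is proved.

\begin{claim}\label{claim: past}
For $T\ge2T_0$,
$$
\big(X_{\tau+n}(T),B_{\tau+n}(n)\big)\sim
\big(X_\tau(T-n),Z,X_{\tau+n}(T)\big)\prec\big(X_\tau(T+n),Z\big).
$$
If also $T\ge10n'$, then $B_{\tau+n}(n+n')\sim B_\tau(n')$ given
$X_\tau(T+n)$ and $Z$.
\end{claim}

For two paths with the same $X_\tau(T_0)$ and $Z$, the lower left
entry in \eqref{eq: transport} is multiplied by $e^{-\Delta}$ between
the times $\tau$ and $\tau+n$. By \eqref{eq: entries}, this gives
$B_{\tau+n}(n)\prec(X_\tau(T_0),Z)$, and also the last assertion.

Conversely, take two paths with the same $X_{\tau+n}(T)$ and
$B_{\tau+n}(n)$. At the cost of a bounded amount of information,
assume that their parameters $s_{\tau,n}$ differ by at most $r_0$.
Reading \eqref{eq: transport} backwards, we find that $\gamma$ is
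within $O(r_0)$ of the identity and $\gamma_{12}=O(e^{-\Delta})$.
Together with \eqref{eq: crude}, this gives
$(X_\tau(T_0),Z)\prec(X_{\tau+n}(T),B_{\tau+n}(n))$. The remaining
relations follow from Claim \ref{claim: linear}, because typically
$\|(A^\nu)^{\pm1}\|\le e^{\chi_\nu nt+o(t)}$.

\medskip

Part (i) now follows. By the chain rule and Claims \ref{claim: past}
and \ref{claim: independent},
\begin{align*}
\JJ(\tau+n,T,n+n')&-\JJ(\tau+n,T,n)\\
&=\Ent\big(B_{\tau+n}(n+n')\mid X_{\tau+n}(T),B_{\tau+n}(n)\big)\\
&\ge\Ent\big(B_\tau(n')\mid X_\tau(T+n),Z\big)=\JJ(\tau,T+n,n').
\end{align*}

We turn to (ii). For $1\le k<m$ let $l_k=(\theta_k-\theta_{k+1})n$.
Then $l_{m-k}=l_k$ and $\sum l_k=2n$. Let $\pi_k^\nu$ be the
orthogonal projection to $V_k(A^\nu)$. For $T\ge2T_0$ put
$$
Y_k^1(\tau,T)=X_\tau(T),\qquad
Y_k^2(\tau,T)=\big(X_\tau(T),\bar X_\tau(T+l_k)\big),
$$
and define the following functions of $(\tau,T)$:
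$$
\dd_k^\nu=\Ent\big(\langle\zeta^\nu\rangle_{T+l_k}\mid Y_k^\nu\big),
\qquad
\pp_k^\nu=\Ent\big(\langle\pi_k^\nu\zeta^\nu\rangle_{T+l_k}
\mid Y_k^\nu,Z\big).
$$
They are $O(n)$ and Lipschitz in $T$, and
\begin{equation}\label{eq: increments}
\dd_k\df\sum_\nu\dd_k^\nu=\II(\tau,T+l_k)-\II(\tau,T).
\end{equation}

\begin{claim}\label{claim: projections}
We have
$$
\pp_k^\nu+\pp_{m-k}^\nu\ge\dd_k^\nu,\qquad
N_\nu\pp_1^\nu\ge\dd_1^\nu,\qquad
N_\nu\pp_{m-1}^\nu\ge(N_\nu-1)\dd_1^\nu.
$$
\end{claim}

Take $N_\nu$ conditionally independent continuations, with maps
$A_j^\nu$, and condition on all of $Z_1,\dots,Z_{N_\nu}$. By Claim
\ref{claim: independent} this does not change $\dd_k^\nu$, and it can
only decrease the entropy of each projection. By Lemma
\ref{lem: flags}(iii), $\zeta^\nu$ can be recovered, with a loss of
$e^{o(t)}$ in precision, from its projections to $V_k(A_1^\nu)$ and
$V_{m-k}(A_2^\nu)$. It can also be recovered from its projections to
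the spaces $V_1(A_j^\nu)$. Subadditivity gives the first two
inequalities.

For the third, write $\zeta^\nu=\sum_jv_j$ with
$v_j\in V_{m-1}(A_j^\nu)^\perp$, disregarding the negligible event
that these spaces are not transverse. At the precision in question,
the projection to $V_{m-1}(A^\nu_j)$ is equivalent to the list of all
$v_{j'}$ with $j'\neq j$. Now apply Han's inequality: for $N$ random
variables, the joint entropies of the $N$ subfamilies of size $N-1$
add up to at least $N-1$ times the joint entropy of the whole family.

\begin{claim}\label{claim: monotone}
For $T\ge3T_0$ we have
$\pp_1^\nu(\tau,T)\le\pp_1^\nu(\tau+n,T-n)$.
\end{claim}

Write $l=l_1$, $\chi=\chi_\nu$, $X^1=\bar X$ and $X^2=X$. Put
$Y=Y_1^\nu(\tau,T)$, $Y'=Y_1^\nu(\tau+n,T-n)$ and $Z'=Z_{\tau+n}(n)$.
The map $A^\nu$ expands $V_1(A^\nu)$ by $e^{\chi nt+o(t)}$, and its
orthogonal complement by at most $e^{\chi(n-l)t+o(t)}$. So Claim
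\ref{claim: linear} gives $Y'\prec(Y,Z)$ and
\begin{equation}\label{eq: intrinsic}
\pp_1^\nu(\tau,T)=\Ent\big(X^\nu_{\tau+n}(T+l-n)\mid Y,Z\big).
\end{equation}
By Claim \ref{claim: independent} at time $\tau+n$, we may add $Z'$ to
the conditions in \eqref{eq: intrinsic}. We will check that
\begin{equation}\label{eq: two steps}
X^\nu_{\tau+n}(T+l-n)\prec\big(X^\nu_{\tau+2n}(T+l-2n),Y,Z,Z'\big).
\end{equation}
Then $\pp_1^\nu(\tau,T)\le\Ent(X^\nu_{\tau+2n}(T+l-2n)\mid Y',Z')$,
and by \eqref{eq: intrinsic} the right side is
$\pp_1^\nu(\tau+n,T-n)$.

Take two typical paths which agree on the right side of
\eqref{eq: two steps}, and let $v$ be the $E^\nu$-component of their
displacement at time $\tau$. If $\nu=2$, the $E^1$-component
contributes at most $e^{-(T/2+7n)t}$ to the later displacements, by
the choice of $C_0$, and can be ignored. Omitting factors $e^{o(t)}$,
we have
$$
\|v\|\le e^{-\chi Tt},\qquad\|A_{\tau,2n}v\|\le e^{-\chi(T+l-2n)t}.
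$$
Let $\pi$ be the orthogonal projection to $V_1(A_{\tau,n})$. Since
$A_{\tau,2n}=A_{\tau+n,n}A_{\tau,n}$, we have
$\|A_{\tau,2n}(1-\pi)\|\le e^{\chi(2n-l)t}$. On the other hand, by
Lemma \ref{lem: flags}(i), the number of singular values of
$A_{\tau,2n}$ of size $e^{2\chi nt}$ is the rank of $\pi$. Hence
$A_{\tau,2n}$ expands every vector in the image of $\pi$ by
$e^{2\chi nt}$. It follows that
$$
\|\pi v\|\le e^{-2\chi nt}\|A_{\tau,2n}v\|+e^{-\chi lt}\|v\|
\le2e^{-\chi(T+l)t}.
$$
Therefore $\|A_{\tau,n}v\|\le e^{-\chi(T+l-n)t+o(t)}$, which proves
\eqref{eq: two steps} and the claim.

\medskip

Now let $T\ge3T_0$. The map $A^\nu$ expands $V_k(A^\nu)$ by at least
$e^{\chi_\nu\theta_knt-o(t)}$. So, given $X_\tau(T-n)$ and $Z$,
$$
U_k^\nu\df\langle\pi_k^\nu\zeta^\nu\rangle_{T+\theta_kn}
\prec X_{\tau+n}(T).
$$
Reveal the $U_k^\nu$ in the order $k=m-1,\dots,1$, with $\nu=1$ before
$\nu=2$ for each $k$. Everything known before $U_k^\nu$ is revealed is
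determined, in the sense of $\prec$, by
$Y_k^\nu(\tau,T+\theta_{k+1}n)$ and $Z$. By Claims \ref{claim: past}
and \ref{claim: independent} and the chain rule,
\begin{align*}
\II(\tau+n,T)&+\JJ(\tau+n,T,n)\\
&=\II(\tau,T-n)+n+\Ent\big(X_{\tau+n}(T)\mid X_\tau(T-n),Z\big)\\
&\ge\II(\tau,T-n)+n+\sum_{k,\nu}\pp_k^\nu(\tau,T+\theta_{k+1}n).
\end{align*}
Integrate over $[T_1,T_2]$. Since $\pp_k^\nu=O(n)$, removing the
shifts $\theta_{k+1}n$ costs $O(n^2)$.

Put $\mathsf u=\sum_\nu N_\nu\pp_1^\nu$ and
$c_1=1/(2\max_\nu N_\nu)$. Pair $k$ with $m-k$ and use Claim
\ref{claim: projections}, which for $k=1$ gives
$$
\pp_1^\nu+\pp_{m-1}^\nu-\dd_1^\nu\ \ge\
(N_\nu\pp_1^\nu-\dd_1^\nu)/N_\nu\ \ge\ 0.
$$
We obtain
$$
\sum_{k,\nu}\pp_k^\nu\ge\frac12\sum_k\dd_k+c_1(\mathsf u-\dd_1).
$$
By Claims \ref{claim: monotone} and \ref{claim: projections},
$$\mathsf u(\tau,T)\ge\mathsf u(\tau-z,T+z)\ge\dd_1(\tau-z,T+z).$$
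Write $\delta=\II(\tau,T_2)-\II(\tau,T_1)$. By \eqref{eq: increments}
and the Lipschitz property,
$$
\int_{T_1}^{T_2}\dd_k(\tau,T)\,dT=l_k\delta+O(n^2),
$$
and similarly at time $\tau-z$. In the same way, the integral of
$\II(\tau,T-n)-\II(\tau,T)$ is $-n\delta+O(n^2)$. Since
$\frac12\sum l_k=n$, this cancels the integral of $\frac12\sum\dd_k$.
What remains is (ii), with $c=c_1(1-\theta_2)$. \qed

\medskip

{\bf Proof of Proposition \ref{prop: decay}.} We show that
Propositions \ref{prop: vanishing} and \ref{prop: entropy} are
incompatible, by zooming in at $(\tau,T)=(1,0)$. The multiplicative
semigroup $(0,1]$ is abelian, so its bounded functions admit an
invariant mean $\mathfrak m$. By invariance, $\mathfrak m$ depends
only on germs at $0$. For $r>0$ put
\begin{align*}
\til\II(r,T)&=\mathfrak m\big(\lambda\mapsto
\lambda^{-1}\II(1-\lambda r,\lambda T)\big),\\
\til\JJ(r,T,n)&=\mathfrak m\big(\lambda\mapsto
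\lambda^{-1}\JJ(1-\lambda r,\lambda T,\lambda n)\big).
\end{align*}
The rescaled functions are uniformly Lipschitz in $T$, so
$\mathfrak m$ commutes with integration in $T$. The relations in both
propositions are linear and homogeneous. Hence they pass to $\til\II$
and $\til\JJ$, where increasing $\tau$ now means decreasing $r$. By
invariance, $\til\II(r,T)=r\Phi(T/r)$ for a Lipschitz function $\Phi$
with $\Phi(0)=0$.

Apply Proposition \ref{prop: entropy}(ii) at $r=1$, and drop the
nonnegative term containing $\til\JJ$. Divide by $n$, and let $n\to0$
with $z\in n\Z$ fixed. Then let $T_1\to0$ if necessary. We get
\begin{multline}\label{eq: profile}
\int_{T_1}^{T_2}\big(y\Phi'(y)-\Phi(y)\big)\,dy\\
\ge c\Big[(1+z)\Phi\Big(\frac{y+z}{1+z}\Big)-\Phi(y)
\Big]_{y=T_1}^{y=T_2}
\end{multline}
for all $z\ge0$ and $0\le T_1<T_2$. Taking $z=0$, we see that
$\Phi(y)/y$ is nondecreasing. Let $D$ be its limit at $0$, so that
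$\Phi(y)\ge Dy$.

Next take $T_1=0$. The left side of \eqref{eq: profile} is then
$O(T_2^2)$. Dividing by $T_2$ and letting $T_2\to0$, we find that the
upper right derivative of $\Phi$ at $z/(1+z)$ is at most $D$. So
$\Phi(y)\le Dy$ on $[0,1]$, and therefore
$$\til\II(r,T)=DT\qquad(0\le T\le r).$$

Now Proposition \ref{prop: entropy}(ii), with $z=0$, gives
$$
\int_{T_1}^{T_2}\big(n-\til\JJ(r,T,n)\big)\,dT\le Cn^2
\qquad(Cn\le T_1<T_2\le r).
$$
Fix $n_0=\min(\frac14,\frac1{2C})$ and let $n=n_0/k$. Iterating
Proposition \ref{prop: entropy}(i), we get
$$
\til\JJ(1,T,n_0)\ge\sum_{j=0}^{k-1}\til\JJ(1+jn,T+jn,n)
\qquad(\tfrac12\le T\le1).
$$
Hence
$$\int_{1/2}^1\big(n_0-\til\JJ(1,T,n_0)\big)\,dT\le Ckn^2=Cn_0^2/k$$
for every $k$. The integrand is continuous and nonnegative, so
$\til\JJ(1,1,n_0)=n_0$. But $\til\JJ(1,T,n_0)=0$ for all $T>1$, by
Proposition \ref{prop: vanishing}. This contradicts continuity in $T$.
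Proposition \ref{prop: decay} is proved, and with it Theorems
\ref{thm: precise} and \ref{thm: main}. \qed

\section{Applications to normal numbers and rational billiards}

By the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}, if a
probability measure on $\R$ has polynomial Fourier decay, then almost
every number with respect to it is normal to every base. So if $\mu$
and $f$ are as in the definition of a $\beta$-thick set, then $f(x)$
is normal to every base for $\mu$-almost every $x$. This holds for
countably many $f$ at once, and every set of full $\mu$-measure has
dimension at least $\dim X-\eta$.

\medskip

{\bf Proof of Corollary \ref{cor: moduli}.} Fix $q$, and let $\mu$ be
a measure given by Theorem \ref{thm: precise}(iii). If two
non-parallel saddle connections of $q$ have vectors $(x,y)$ and
$(x',y')$, then the ratio of their horizontal lengths on $gq$ is
$$f(g)=\Big|\frac{g_{11}x+g_{12}y}{g_{11}x'+g_{12}y'}\Big|.$$
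A differential with bounded geodesic has no vertical saddle
connection. So $f$ is smooth near the support of $\mu$, and it has no
critical points there because the two vectors are independent. There
are countably many such pairs. Hence the set in the corollary is thick
in every $G$-orbit. Marstrand's slicing inequality \cite{Fa}, applied
in local product charts for the foliation by $G$-orbits, shows that it
is thick in $\QQ$. \qed

\medskip

{\bf Proof of Corollary \ref{cor: billiards}.} Unfold $\mathcal P$ to
a translation surface $q$, with punctures at the vertices, and rescale
it to have area one. A billiard path between vertices lifts to a
saddle connection with the same initial direction. The rotation
$r_{\pi/2-\theta}$ makes the direction $\theta$ vertical. Suppose that
all saddle connections have length at least $\vre$ along
$F^+r_{\pi/2-\theta}\,q$, and consider one of length $l$ and direction
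$\theta'$ on $q$. When $e^{t/2}=2l/\vre$, its vertical component is at
most $\vre/2$. So its horizontal component
$2l^2|\sin(\theta-\theta')|/\vre$ is at least $\vre/2$, and
$|\theta-\theta'|\ge\vre^2/(4l^2)$. Thus $\theta$ is badly
approximable, and the first assertion follows from Theorem
\ref{thm: precise}(ii). For the second, apply the remark above to the
functions $\theta$, $\theta/\pi$ and $\tan\theta$, on intervals
avoiding $\pi/2+\pi\Z$. \qed

\begin{thebibliography}{99}

\bibitem{AAEKMU} H. Al-Saqban, P. Apisa, A. Erchenko, O. Khalil,
S. Mirzadeh and C. Uyanik, {\em Exceptional directions for the
Teichm\"uller geodesic flow and Hausdorff dimension}, J. Eur. Math.
Soc. {\bf 23} (2021).

\bibitem{At} J. S. Athreya, {\em Quantitative recurrence and large
deviations for Teichm\"uller geodesic flow}, Geom. Dedicata {\bf 119}
(2006).

\bibitem{AGY} A. Avila, S. Gou\"ezel and J.-C. Yoccoz, {\em
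Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES
{\bf 104} (2006).

\bibitem{BF1} U. Bader and A. Furman, {\em Boundaries, rigidity of
representations, and Lyapunov exponents}, Proceedings of the ICM,
Seoul, 2014; arXiv:1404.5107.

\bibitem{BF2} U. Bader and A. Furman, {\em Lyapunov spectrum via
boundary theory I}, arXiv:2504.09731.

\bibitem{BH} T. B\'enard and W. He, {\em Multislicing and effective
equidistribution for random walks on some homogeneous spaces},
preprint, 2024.

\bibitem{BEW} C. Bonatti, A. Eskin and A. Wilkinson, {\em Projective
cocycles over $\SL(2,\R)$ actions: measures invariant under the upper
triangular group}, Ast\'erisque {\bf 415} (2020); arXiv:1709.02521.

\bibitem{BD} J. Bourgain and S. Dyatlov, {\em Fourier dimension and
spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. {\bf 27}
(2017).

\bibitem{CCM} J. Chaika, Y. Cheung and H. Masur, {\em Winning games
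for bounded geodesics in moduli spaces of quadratic differentials},
J. Mod. Dyn. {\bf 7} (2013).

\bibitem{CE} J. Chaika and A. Eskin, {\em Every flat surface is
Birkhoff and Oseledets generic in almost every direction}, J. Mod.
Dyn. {\bf 9} (2015).

\bibitem{DEL} H. Davenport, P. Erd\H os and W. J. LeVeque, {\em On
Weyl's criterion for uniform distribution}, Michigan Math. J. {\bf 10}
(1963).

\bibitem{EFW} A. Eskin, S. Filip and A. Wright, {\em The algebraic
hull of the Kontsevich--Zorich cocycle}, Ann. of Math. {\bf 188}
(2018).

\bibitem{EM} A. Eskin and M. Mirzakhani, {\em Invariant and stationary
measures for the $\SL(2,\R)$ action on moduli space}, Publ. Math.
IH\'ES {\bf 127} (2018).

\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, {\em
Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$
action on moduli space}, Ann. of Math. {\bf 182} (2015).

\bibitem{Fa} K. J. Falconer, {\em The geometry of fractal sets},
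Cambridge University Press, 1985.

\bibitem{JS} T. Jordan and T. Sahlsten, {\em Fourier transforms of
Gibbs measures for the Gauss map}, Math. Ann. {\bf 364} (2016).

\bibitem{Ka} R. Kaufman, {\em Continued fractions and Fourier
transforms}, Mathematika {\bf 27} (1980).

\bibitem{KW} D. Kleinbock and B. Weiss, {\em Bounded geodesics in
moduli space}, Int. Math. Res. Not. (2004); arXiv:math/0304029.

\bibitem{LY} F. Ledrappier and L.-S. Young, {\em The metric entropy of
diffeomorphisms I, II}, Ann. of Math. {\bf 122} (1985).

\bibitem{LS} F. Lequen and T. Sahlsten, {\em Quantitative Fourier
decay for Patterson--Sullivan measures of dimension larger than
$1/2$}, arXiv:2607.18010.

\bibitem{MTW} L. Marchese, R. Trevi\~no and S. Weil, {\em Diophantine
approximations for translation surfaces and planar resonant sets},
Comment. Math. Helv. {\bf 93} (2018).

\bibitem{MW} Y. Minsky and B. Weiss, {\em Nondivergence of horocyclic
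flows on moduli space}, J. Reine Angew. Math. {\bf 552} (2002).

\bibitem{QR} M. Queff\'elec and O. Ramar\'e, {\em Analyse de Fourier
des fractions continues \`a quotients restreints}, Enseign. Math.
{\bf 49} (2003).

\bibitem{So} O. N. Solan, {\em Critical exponent gap and leafwise
dimension}, preprint, 2024.

\end{thebibliography}

\end{document}
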